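\documentclass[11pt]{article}
\usepackage[american]{babel}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\mC}{\mathbb C}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Q}[1]{(\textnormal{Q}#1)}

\begin{document}

\title{On reality and convexity of the action functional of (Q4)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine when the action functional of the discrete Laplace-type equation $\Q4$ is convex. Under the reality conditions of Bobenko and G\"unther, who found sufficient conditions, convexity is equivalent to one explicit inequality at each vertex. This holds on every graph and for labels of arbitrary signs. It gives the optimal values of two constants left undetermined in their work and corrects two of their statements. We also classify all reality conditions of $\Q4$. The criterion covers all nonsingular ones except a spherical type. For that type, and for $\Q3_{\delta=0}$ with imaginary variables, deciding convexity is co-NP-hard even on planar graphs. Finally, we characterize the labelings whose Dirichlet boundary value problems are uniquely solvable, and we count real solutions in the integrable case.
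\end{abstract}

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

Integrable equations on quad-graphs were classified by Adler, Bobenko, and Suris in \cite{ABS03}. At the top of their list stands the elliptic equation $\Q4$, whose structure was worked out by Adler and Suris in \cite{AS04}. On a bipartite quad-graph, each equation of the list induces a Laplace-type equation on the white vertices, and this is the Euler-Lagrange equation of an action functional. Such functionals also arise as quasi-classical limits of solvable lattice models, see the work \cite{BaSe10} of Bazhanov and Sergeev. For $\Q3$, they include the circle pattern functionals of Bobenko and Springborn \cite{BSp04}, whose convexity is the key to existence and uniqueness of the patterns.

Bobenko and G\"unther asked in \cite{BG} when these functionals are real and when they are convex. Their main theorem gives sign conditions on the individual edge labels, stated to be necessary and sufficient for $\Q1$, $\Q2$, and $\Q3$. For $\Q4$, they obtained sufficient conditions, two of which involve undetermined constants $r(t)$ and $r(\tau)$, and they observed that labels of both signs can be compatible with convexity. They also proposed a list of reality conditions without proving that it is complete.

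Since then, Bobenko has shown in \cite{B24} that a special case of $\Q4$ describes orthogonal ring patterns. His functional is convex in the hyperbolic plane and not convex in the sphere. Xiong and Xu \cite{XX26} proved rigidity of spherical patterns by passing to a modified curvature and a different functional. For linear integrable equations with elliptic coefficients, Bobenko and Suris \cite{BS19} found that the edge terms of the energy are positive definite for rectangular lattices and fail to be so for rhombic ones. All these positivity results are obtained edge by edge. As far as we know, an exact criterion for $\Q4$ has not been given.

In Section~\ref{sec:description}, we fix the notation and classify the reality conditions of $\Q4$, allowing arbitrary lattices and arbitrary $C^1$ arcs as domains of the variables. Apart from singular conditions, which never give a semidefinite Hessian, there are three types (I), (II), and (III). All conditions studied in \cite{BG} are of type (I).

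Section~\ref{sec:action} contains the main result. For types (I) and (II), and also for $\Q2$ and $\Q3_{\delta=1}$, the functional is strictly concave if and only if
\[
\sum_{e\ni x} m(\theta_e)\geq 0\quad\text{at every vertex }x,
\]
with an explicit function $m$ of the label. This determines the optimal $r(t)$ and $r(\tau)$. It also shows that two statements of \cite{BG} need correction: for certain rhombic lattices no positive $r(\tau)$ exists, and the sign conditions for $\Q3$ with imaginary variables are not necessary. For type (III) and for $\Q3_{\delta=0}$ with imaginary variables, we prove that concavity cannot be decided in polynomial time unless $\mathrm P=\mathrm{NP}$.

In Section~\ref{sec:Dirichlet}, we give a necessary and sufficient condition for unique solvability of Dirichlet boundary value problems. It is again local, and it is weaker than concavity. Section~\ref{sec:integrable} applies the results to integrable labelings.

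\section{Discrete Laplace-type equations}\label{sec:description}

We recall the functionals in Section~\ref{sec:setting} and determine in Section~\ref{sec:reality} where the functional of $\Q4$ is real. The standard facts on elliptic functions that we use can be found in \cite{WW}.

\subsection{The equations and their variational structure}\label{sec:setting}

Let $G=(V,E)$ be the white graph of a finite strongly regular bipartite quad-graph, so that its edges are the white diagonals of the faces. We only use that $G$ is simple and connected and has at least one edge. Every such graph occurs, as one sees by thickening its edges to quadrilaterals. The vertices $x,y,\ldots$ carry variables $X,Y,\ldots$, and the edges carry labels $\theta_e$.

Up to a constant and a shift of the parameters $\Theta_x$, the generalized discrete action functionals of $\Q2$, $\Q3_{\delta=1}$, and $\Q4$ in \cite{BG} have the form
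\begin{equation}\label{eq:action}
S=-\sum_{e=(x,y)\in E}\bigl(F_e(X-Y)+F_e(X+Y)\bigr)-\sum_{x\in V}\Theta_xX
\end{equation}
with even functions $F_e$. The discrete Laplace-type equation at $x$ is $\partial S/\partial X=0$. We call $g_e:=F_e''$ the \textit{kernel} of the edge $e$. The Hessian, evaluated on a vector $v$, is given by
\begin{equation}\label{eq:hessian}
-D^2S(v)=\sum_{e=(x,y)\in E}\bigl(g_e(X-Y)(v_x-v_y)^2+g_e(X+Y)(v_x+v_y)^2\bigr).
\end{equation}

For $\Q4$, let $\sigma,\zeta,\wp$ be the Weierstra{\ss} functions of a lattice $\Lambda$, and let $\tilde\zeta(u):=\zeta(u)-\kappa u$ with a normalization constant $\kappa$. The three-leg function and the kernel belonging to a label $\theta$ are
\begin{align}
\Phi(X,Y;\theta)&=e^{-4i\kappa\theta X}\,\frac{\sigma(X-Y+i\theta)\,\sigma(X+Y+i\theta)}{\sigma(X-Y-i\theta)\,\sigma(X+Y-i\theta)},\notag\\
g_\theta(u)&=i\bigl(\tilde\zeta(u+i\theta)-\tilde\zeta(u-i\theta)\bigr).\label{eq:kernel}
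\end{align}
They are related by
\begin{equation}\label{eq:Phi}
\Phi(X,Y;\theta_e)=\exp\bigl(-iF_e'(X-Y)-iF_e'(X+Y)\bigr),
\end{equation}
because both sides equal $1$ at $X=0$ and have the same logarithmic derivative. With $a:=i\theta$, the addition theorem gives
\begin{equation}\label{eq:moebius}
g_\theta(u)=g_\theta(0)-\frac{i\wp'(a)}{\wp(u)-\wp(a)}.
\end{equation}
We assume $2a_e\notin\Lambda$. Otherwise, the kernel is constant and the edge does not couple its two variables.

If $\bar\Lambda=\Lambda$, we denote the primitive real and imaginary periods by $2\omega$ and $2iT$, where $\omega,T>0$. Then $\wp(\mR)=[e_1,\infty]$ with $e_1=\wp(\omega)$. The lattice is either \textit{rhombic}, meaning that $\omega+iT\in\Lambda$, or \textit{rectangular}. In the rectangular case, $\wp(\mR+iT)=[e_3,e_2]$ with $e_3<e_2<e_1$.

The normalization used in \cite{BG} will be called \textit{standard}. For rhombic lattices, it is $\kappa=0$. For rectangular lattices, it is $T=\pi$, $2\omega=t$, and $\kappa=\zeta(\pi i)/(\pi i)$. In this case,
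\begin{equation}\label{eq:zeta}
\tilde\zeta(u)=\frac1{2i}\,\frac{\vartheta_1'}{\vartheta_1}\Bigl(\frac u{2i}\Bigr)=\frac12\lim_{K\to\infty}\sum_{k=-K}^K\coth\frac{u+kt}2,
\end{equation}
where the theta functions have nome $e^{-t/2}$, see \cite[Section~3.7]{BG}. Hence
\begin{equation}\label{eq:shift}
g_{-\theta}=-g_\theta,\qquad g_{\theta+2\pi}=g_\theta,\qquad g_\theta(u+\pi i)=g_{\theta+\pi}(u).
\end{equation}
For $0<\theta<2\pi$, Formula~(\ref{eq:zeta}) shows that $g_\theta$ is the $t$-periodization of $\sin\theta/(\cosh u-\cos\theta)$. The Fourier transform of this function is $2\pi\sinh((\pi-\theta)\xi)/\sinh(\pi\xi)$. By Poisson summation,
\begin{equation}\label{eq:fourier}
\frac t{2\pi}\,g_\theta(u)=1-\frac\theta\pi+2\sum_{n\geq1}\frac{\sinh((\pi-\theta)\xi_n)}{\sinh(\pi\xi_n)}\cos(\xi_nu),\qquad \xi_n:=\frac{2\pi n}t.
\end{equation}

\subsection{Reality conditions for (Q4)}\label{sec:reality}

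For complex variables, $S$ is a multivalued holomorphic function outside the \textit{singular set}, on which $X\pm Y\in\pm a_e+\Lambda$ for some edge and some choice of signs.

\begin{definition}
A \textit{reality condition} for a given labeling consists of regular $C^1$ arcs $\gamma_x\subset\mC$, $x\in V$, such that their product avoids the singular set and a branch of $S$ maps this product into a real affine line.
\end{definition}

By a \textit{mirror}, we mean a line whose reflection preserves the set $\frac12\Lambda$ of half-periods. Note that we may shift each variable by a half-period $\omega_x$. This replaces $g_e(u)$ in (\ref{eq:hessian}) by $g_e(u+\omega_x-\omega_y)$, which is, up to an additive constant, the kernel belonging to $a_e+\omega_x-\omega_y$.

\begin{theorem}\label{th:reality}
For any reality condition of $\Q4$, each arc $\gamma_x$ lies on a mirror $\ell_x$. If the product of the lines $\ell_x$ meets the singular set, then the Hessian along this product has a diagonal entry that takes both signs. Otherwise, after a rotation and shifts by half-periods, $\bar\Lambda=\Lambda$ and one of the following holds for all vertices and edges:
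\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{type}&\textbf{lattice}&\textbf{variables}&\textbf{labels}\\\hline
\textnormal{(I)}&rectangular or rhombic&$X\in\mR$&$\wp(a_e)\in J$\\\hline
\textnormal{(II)}&rectangular&$X\in\mR$&$\wp(a_e)\in(e_3,e_2)$\\\hline
\textnormal{(III)}&rectangular&$X\in\mR+iT/2$&$\wp(a_e)\in J$\\\hline
\end{tabular}
\end{center}
Here, $J=(-\infty,e_3)\cup(e_2,e_1)$ for rectangular and $J=(-\infty,e_1)$ for rhombic lattices.
\end{theorem}

\begin{proof}
Fix an edge $(x,y)$ and put $\xi=\wp(X)$, $\eta=\wp(Y)$, $z=\wp(a)$. By the addition theorem,
\[
h(\xi,\eta):=(\xi-\eta)^2\bigl(z-\wp(X+Y)\bigr)\bigl(z-\wp(X-Y)\bigr)
\]
is a symmetric polynomial in $\xi,\eta,z$ of degree two in each of them. This is the biquadratic of $\Q4$, see \cite{AS04}. By symmetry, the roots of $h(\cdot,\eta)$ are $\wp(Y\pm a)$, and those of $h(\xi,\cdot)$ are $\wp(X\pm a)$. From (\ref{eq:moebius}) and $\wp(X-Y)-\wp(X+Y)=\wp'(X)\wp'(Y)/(\xi-\eta)^2$, we get
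\begin{equation}\label{eq:mixed}
\frac{\partial^2S}{\partial X\partial Y}=g_e(X-Y)-g_e(X+Y)=\frac{i\wp'(a)\wp'(X)\wp'(Y)}{h(\xi,\eta)}.
\end{equation}
Pass to short subarcs that contain no half-period, and let a dot denote the derivative along an arc. By (\ref{eq:mixed}), there is a constant $c\neq0$ such that $c\,\dot\xi\dot\eta/h(\xi,\eta)$ is real on the product of the subarcs.

We first show that $\xi$ moves on a circle. Choose two points $Y_1,Y_2$ of the second subarc for which the four numbers $\wp(Y_j\pm a)$ are finite and distinct. They give coprime quadratic polynomials $A,B$ such that $A(\xi)/\dot\xi$ and $B(\xi)/\dot\xi$ are real and nonzero. Then $A/B$ is real along the arc, and so is its derivative $W\dot\xi/B^2$, where $W=A'B-AB'$. Multiplying by $(B/\dot\xi)^2$, we see that $W/\dot\xi$ is real.

The polynomials $A,B,W$ form a basis of the polynomials of degree at most two. Indeed, in a suitable projective coordinate, the pencil of two coprime quadratics is spanned by $1$ and $\xi^2$, whose Wronskian is $2\xi$. Thus the space of functions $P(\xi)/\dot\xi$, $\deg P\leq2$, is closed under complex conjugation. So there is a basis $P_0,P_1,P_2$ with
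\[
\overline{\xi^k/\dot\xi}=P_k(\xi)/\dot\xi,\qquad k=0,1,2.
\]
It follows that $P_1^2=P_0P_2$. As binary quadratic forms, the $P_k$ have no common zero, so $P_0$ and $P_2$ are squares of independent linear forms. Therefore, $\bar\xi=P_1(\xi)/P_0(\xi)$ is a M\"obius function of $\xi$. In other words, an anti-M\"obius map $\iota_1$ fixes the arc of $\xi$ pointwise. In the same way, we obtain $\iota_2$ for $\eta$.

The rational two-form $c\,d\xi\wedge d\eta/h$ and the complex conjugate of its pullback by $\iota_1\times\iota_2$ agree on the product of the arcs, and hence everywhere. So the polar curve $h=0$ in $(\mC\mathrm P^1)^2$ is invariant under $\iota_1\times\iota_2$. Its fiber $\{\wp(X\pm a)\}$ over $\xi$ is a single point exactly if $2X\in\Lambda$. Consequently, $\iota_1$ permutes the branch values of $\wp$. It therefore lifts to an antiholomorphic automorphism of $\mC/\Lambda$, and further to a map $R_1(X)=\lambda_1\bar X+c_1$ with $|\lambda_1|=1$ that preserves $\frac12\Lambda$. We choose the lift that fixes one point of the subarc. It then fixes the whole subarc, so it is the reflection in a mirror. The mirrors form a locally finite family, and a regular $C^1$ arc cannot pass from one of them to another. Thus $\gamma_x$ lies on a single mirror $\ell_x$. Likewise, we get $R_2$ and $\ell_y$.

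Suppose that $(X_0,Y_0)\in\ell_x\times\ell_y$ is singular, and let $r_\pm$ be the residues of $g_e$ at $X_0\pm Y_0$. They are not both zero. The function $g_e(X-Y)+g_e(X+Y)$ has there the residue $r_++r_-$ with respect to $X$ and $r_+-r_-$ with respect to $Y$. So for generic values of the other variables, one of the two diagonal entries of the Hessian has a simple pole on its line and changes sign.

Now suppose that the product of all lines avoids the singular set. The map $R_1\times R_2$ permutes the complex lines $X\pm Y\in\pm a+\Lambda$, so $\lambda_2=\pm\lambda_1$. This means that $\ell_x$ and $\ell_y$ are parallel or perpendicular. In the latter case, $X-Y$ would take the value $a$. Hence all lines are parallel, and we rotate them to $\ell_x=\mR+ib_x$. Then $\bar\Lambda=\Lambda$ and $b_x\in\frac T2\mZ$. Shifts by half-periods achieve $b_x=0$ in the rhombic case and $b_x\in\{0,T/2\}$ in the rectangular case. The image of the line $X-Y=a$ shows that
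\[
\bar a+2i(b_x-b_y)\equiv\pm a\mod\Lambda.
\]
Assume that $b_x\neq b_y$. The minus sign is impossible, since $2\re a\pm iT\notin\Lambda$. The plus sign gives $\im a\equiv\pm T/2$ modulo $2T$, so $X-Y$ takes a singular value. Thus all $b_x$ are equal, and $\wp(a)$ is real. The absence of singularities means that $\wp(a)\notin\wp(\mR)$, and in addition $\wp(a)\notin\wp(\mR+iT)$ if $b_x=T/2$.

Finally, by (\ref{eq:moebius}), the mixed derivative of $S$ is $i\wp'(a_e)$ times a nonzero real function. So the numbers $\wp'(a_e)$ are real multiples of each other. They are imaginary for $\wp(a_e)\in J$ and real for $\wp(a_e)\in(e_3,e_2)$. This separates (I) from (II).
\end{proof}

\begin{remark}
All three types occur in the standard normalization, for suitable $\Theta$. By (\ref{eq:moebius}) and $g_\theta(0)=2i\tilde\zeta(a)$, the Hessian is real in (I) and (III) if the labels $\theta_e$ are real, and it is purely imaginary in (II). Type (III) with all labels equal to $\pi/2$ is, up to scaling, Bobenko's functional for spherical orthogonal ring patterns \cite{B24}. Its degenerate analog is the spherical circle pattern functional in Springborn's thesis \cite{Sp03}.
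\end{remark}

\section{Generalized discrete action functionals}\label{sec:action}

We state the results in Section~\ref{sec:main}. The criterion is proven in Section~\ref{sec:proof} and applied to the constants $r(t)$ and $r(\tau)$ in Section~\ref{sec:intervals}. The remaining two cases are treated in Sections~\ref{sec:Q30} and~\ref{sec:III}. As in \cite{BG}, we speak of concavity. Replacing all labels by their negatives gives the statements on convexity.

\subsection{Main theorem}\label{sec:main}

If variables and labels are imaginary, we write $\theta=i\theta'$ and use the imaginary parts as real variables, as in \cite{BG}. For a general reality condition of type (I) or (II), we multiply $S$ by a constant so that its Hessian is real. We may then replace the kernels in (\ref{eq:hessian}) by their real parts. By (\ref{eq:moebius}), these have the form
\begin{equation}\label{eq:general}
g_e(u)=A_e+\frac{B_e}{\wp(u)-\wp(a_e)},\qquad A_e\in\mR,\quad B_e\in\mR\setminus\{0\},\quad\wp(a_e)<e_1.
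\end{equation}
In all cases, we put
\[
m_e:=\inf_{u\in\mR}g_e(u),\qquad\mu_x:=\sum_{e\ni x}m_e.
\]
We abbreviate $Z_j(\theta):=\vartheta_j'(\theta/2)/\vartheta_j(\theta/2)$.

\begin{theorem}\label{th:main}
Let $S$ be one of the functionals in the table below, or the functional of $\Q4$ under any reality condition of type \textnormal{(I)} or \textnormal{(II)}. Assume that no kernel is constant. For every nonempty $V_0\subseteq V$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ is strictly concave in the variables of $V_0$, for all values of the other variables;
\item[(ii)] $S$ is concave in each single variable of $V_0$, for all values of the other variables;
\item[(iii)] $\mu_x\geq0$ for all $x\in V_0$.
\end{enumerate}
Moreover, the supremum over $\mR^V$ of the largest eigenvalue of the Hessian with respect to $V_0$ equals $-2\min_{x\in V_0}\mu_x$.

For $\Q4$, one has $m_e=\min\{g_e(0),g_e(\omega)\}$. In the standard normalization, $m_e=m(\theta_e)$ is given as follows:
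\begin{center}
\small\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}\hline
\textbf{equation}&$X,\theta$&\textbf{kernel}&$m(\theta)$\\\hline
$\Q2$&real&$\frac{2\theta}{u^2+\theta^2}$&$\min\{0,\frac2\theta\}$\\\hline
$\Q3_{\delta=1}$&real&$\frac{\sin\theta}{\cosh u-\cos\theta}$&$\min\{0,\cot\frac\theta2\}$\\\hline
$\Q3_{\delta=1}$&imaginary&$\frac{\sinh\theta'}{\cosh\theta'-\cos u}$&$\min\{\tanh\frac{\theta'}2,\coth\frac{\theta'}2\}$\\\hline
$\Q4$, rectangular&real&$g_\theta(u)$&$\min\{Z_1(\theta),Z_4(\theta)\}$\\\hline
$\Q4$, rectangular&imaginary&$ig_\theta(iu)$&$\min\{iZ_1(\theta),iZ_2(\theta)\}$\\\hline
$\Q4$, rhombic&real&$g_\theta(u)$&$\min\{2i\zeta(i\theta),-2\im\zeta(\omega+i\theta)\}$\\\hline
\end{tabular}
\end{center}
\end{theorem}

In the first two rows, $m\leq0$, so (iii) reduces to the sign conditions of \cite[Theorem~1]{BG}. In the other rows, an edge with $m_e<0$ can be compensated by the other edges at its two ends. A rhombic lattice with imaginary variables is covered by rotating the lattice.

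The next theorem shows that no comparable criterion can be expected in the two remaining cases.

\begin{theorem}\label{th:hard}
Given a labeled planar graph, it is co-NP-hard to decide whether $S$ is concave in each of the following cases:
\begin{enumerate}
\item[(a)] $\Q3_{\delta=0}$ with imaginary variables and rational $\exp(\theta_e')$, even if exactly one $\theta_e'$ is negative;
\item[(b)] $\Q4$ of type \textnormal{(III)} in the standard normalization, where the rational numbers $t$ and $\theta_e/\pi$ are part of the input.
\end{enumerate}
The same holds for strict concavity, understood in \textnormal{(a)} on the subspace $\sum X=0$.
\end{theorem}

For general quartic polynomials, hardness of deciding convexity was proven by Ahmadi, Olshevsky, Parrilo, and Tsitsiklis \cite{AOPT13}. Here, the functions of the individual edges are prescribed by the equation, and we need a different reduction.

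\subsection{(Q2), (Q3)$_{\delta=1}$, and (Q4) of types (I) and (II)}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The kernels in the table are read off from the Hessians in \cite[Sections~3.4, 3.6, 3.7]{BG}. All kernels under consideration are even, bounded, real analytic, and nonconstant. Let $v$ be a vector supported in $V_0$. Since $(v_x-v_y)^2+(v_x+v_y)^2=2v_x^2+2v_y^2$, Equation~(\ref{eq:hessian}) can be written as
\begin{equation}\label{eq:split}
-D^2S(v)=2\sum_{x\in V_0}\mu_xv_x^2+\sum_{e=(x,y)\in E}\ \sum_\pm\bigl(g_e(X\pm Y)-m_e\bigr)(v_x\pm v_y)^2.
\end{equation}
All terms of the double sum are nonnegative. So all eigenvalues of the Hessian with respect to $V_0$ are at most $-2\min_{V_0}\mu_x$.

Conversely, fix $x\in V_0$ and put $X=0$. As the kernels are even,
\begin{equation}\label{eq:diagonal}
\frac{\partial^2S}{\partial X^2}\Big|_{X=0}=-2\sum_{e=(x,y)}g_e(Y).
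\end{equation}
The graph is simple, so each summand depends on its own variable $Y$. Hence the supremum of (\ref{eq:diagonal}) is $-2\mu_x$. This proves the statement on the eigenvalues and the implication from (ii) to (iii). Clearly, (i) implies (ii).

Assume (iii) and restrict $S$ to a line whose direction $v\neq0$ is supported in $V_0$. Choose $x$ with $v_x\neq0$. If $\mu_x>0$, then (\ref{eq:split}) is positive on the whole line. If $\mu_x=0$, take an edge $e=(x,y)$ and a sign with $v_x\pm v_y\neq0$. Then $X\pm Y$ is not constant on the line, so $g_e(X\pm Y)>m_e$ outside a discrete set. In both cases, $S$ is strictly concave on the line. This proves (i).

It remains to compute $m$. The first three kernels are monotone functions of $u^2$, $\cosh u$, and $\cos u$, respectively, which gives their infima. The kernel (\ref{eq:general}) is a monotone function of $\wp(u)\in[e_1,\infty]$, so its extrema lie at $u=0$ and $u=\omega$. This gives the last row. In the rectangular case, (\ref{eq:zeta}) yields $g_\theta(0)=Z_1(\theta)$, and the half-period formula
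\[
\frac{\vartheta_1'}{\vartheta_1}\Bigl(u-\frac{it}4\Bigr)=\frac{\vartheta_4'}{\vartheta_4}(u)+i
\]
yields $g_\theta(t/2)=Z_4(\theta)$. Finally, by the homogeneity of $\zeta$, the function $ig_{i\theta'}(iu)$ is the kernel (\ref{eq:kernel}) for the lattice $i\Lambda$, the constant $-\kappa$, and the label $\theta'$. Its extrema therefore lie at $0$ and $\pi$. By (\ref{eq:shift}), they are $iZ_1(\theta)$ and $iZ_1(\theta+\pi)=iZ_2(\theta)$.
\end{proof}

\begin{remark}
In \cite[Theorem~1]{BG}, positivity of all $\theta_e'$ is stated to be necessary for concavity of $\Q3$ with imaginary variables. For a counterexample with $\delta=1$, take an edge with $\theta'=-\log3$ and attach five leaves with $\theta'=\log3$ to each of its ends. Then $\mu_x=\frac52-2$ at the two ends and $\mu_x=\frac12$ at the leaves, so $S$ is strictly concave. Counterexamples with $\delta=0$ are constructed in Section~\ref{sec:Q30}.
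\end{remark}

\subsection{Optimal intervals for (Q4)}\label{sec:intervals}

We use the standard normalization. The next proposition determines the largest intervals $(0,r]$ from which the labels can be chosen freely.

\begin{proposition}\label{prop:intervals}
\begin{enumerate}
\item[(a)] For a rectangular lattice, $\tilde\zeta$ has exactly one zero $r(t)$ in $(0,t)$, and $r(t)>t/2$. For imaginary variables, $S$ is strictly concave if all $\theta_e'\in(0,r(t)]$, and it is not concave if all $\theta_e'\in(r(t),t)$.
\item[(b)] For a rhombic lattice with $e_1>0$, the function $\theta\mapsto\int_0^\theta\wp(\omega+is)\,ds$ has exactly one zero $r(\tau)$ in $(0,T)$. For real variables, $S$ is strictly concave if all $\theta_e\in(0,r(\tau)]$, and it is not concave if all $\theta_e\in(r(\tau),T)$.
\item[(c)] For a rhombic lattice with $e_1\leq0$ and real variables, no labeling with values in $(0,T)$ gives a concave functional.
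\end{enumerate}
\end{proposition}

\begin{proof}
In (a), we have $m=2\min\{\tilde\zeta(\theta'),\tilde\zeta(\theta'+\pi i)\}$. By (\ref{eq:zeta}), $\tilde\zeta(\theta'+\pi i)$ is a sum of hyperbolic tangents. It vanishes at $0$ and increases strictly, so it is positive for $\theta'>0$. The function $\tilde\zeta$ decreases strictly from $+\infty$ to $-\infty$ on $(0,t)$, and the sum (\ref{eq:zeta}) telescopes to $\tilde\zeta(t/2)=1/2$. Thus $m$ has the sign of $r(t)-\theta'$, and Theorem~\ref{th:main} applies. The label $\theta'=t/2$, whose kernel is the constant $1$, may be included: its two ends satisfy $\mu_x>0$, and nonconstancy was only used where $\mu_x=0$.

For a rhombic lattice, $\wp(i\theta)$ increases from $-\infty$ to $e_1$ on $(0,T)$, and $i\wp'(i\theta)>0$ there. By (\ref{eq:moebius}) and (\ref{eq:kernel}),
\[
m(\theta)=g_\theta(\omega)=2\int_0^\theta\wp(\omega+is)\,ds.
\]
The integrand equals $\wp(i(T-s))$. It decreases strictly from $e_1$ to $-\infty$ and has a double pole at $s=T$. So $m$ is strictly concave, $m(0)=0$, $m'(0)=2e_1$, and $m(\theta)\to-\infty$ as $\theta\to T$. Now (b) and (c) follow from Theorem~\ref{th:main}.
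\end{proof}

A positive $r(\tau)$ is asserted for every rhombic lattice in \cite[Section~3.7]{BG}. By Proposition~\ref{prop:intervals}, it exists if and only if $e_1>0$. For example, it does not exist for the square lattice generated by $1\pm i$, where $e_1=0$.

\subsection{(Q3)$_{\delta=0}$}\label{sec:Q30}

For $\Q3_{\delta=0}$ with imaginary variables, the terms with $X+Y$ are absent. By \cite[Section~3.5]{BG},
\begin{equation}\label{eq:Q30}
-D^2S(v)=\sum_{e=(x,y)}\operatorname{sgn}(\theta_e')\,P_{\rho_e}(X-Y)\,(v_x-v_y)^2,\qquad P_\rho(u):=1+2\sum_{n\geq1}\rho^n\cos(nu),
\end{equation}
where $\rho_e=\exp(-|\theta_e'|)$. The Poisson kernel $P_\rho$ varies between $(1-\rho)/(1+\rho)$ and $P_\rho(0)=(1+\rho)/(1-\rho)$.

A Laplacian with one negative weight is positive semidefinite if and only if the modulus of this weight does not exceed the effective conductance of the remaining network, see Zelazo and B\"urger \cite{ZB14}. We build a network whose smallest conductance detects $3$-colorability. We use two known results. First, $3$-colorability of planar graphs is NP-complete \cite{GJS76}. Second, for an edge $(p,q)$ of a $2$-connected graph, one can number the vertices in linear time such that $p$ is the first, $q$ is the last, and every other vertex has a smaller and a larger neighbor \cite{ET76}.

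\begin{proof}[Proof of Theorem~\ref{th:hard}\,(a)]
Let a planar graph be given. Adding a new vertex of degree two does not affect $3$-colorability. By such additions, we first make the graph $2$-connected, keeping it planar, and then complete each edge to a triangle with a new vertex. We obtain a $2$-connected planar graph $H$ with $n$ vertices whose $k$ edges are partitioned into triangles. For values $\mathbf X$ of the variables, put
\[
\mathcal E(\mathbf X):=k+2\sum_{(x,y)\in E(H)}\cos(X-Y)=\sum_{\text{triangles }(x,y,z)}\bigl|e^{iX}+e^{iY}+e^{iZ}\bigr|^2.
\]
If $H$ is $3$-colorable, then $\mathcal E$ has a zero. Conversely, suppose that $\mathcal E(\mathbf X)<\Delta^2$, where $\Delta:=1/(10n)$. The angular distance $u\in[0,\pi]$ of two adjacent variables then satisfies $|2\cos(u/2)-1|<\Delta$, and hence $|u-2\pi/3|<2\Delta$. After a common shift, each variable is within $2n\Delta=1/5$ of a multiple of $2\pi/3$. Rounding gives a $3$-coloring. So $\mathcal E\geq\Delta^2$ if $H$ is not $3$-colorable.

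\textit{The network.} Number the vertices of $H$ as above for some edge $(p,q)$. Add two vertices $s,s'$ and the edges $(s,p)$, $(q,s')$. Define $v^0=2j$ at the $j$-th vertex, $v^0_s=0$, and $v^0_{s'}=L:=2n+2$. Let $d_e\in[2,L]$ be the increment of $v^0$ along $e$. Each of the $k+2$ edges lies on an increasing path from $s$ to $s'$. Choose one such path for each edge and send $2L$ units along it. The sum is an integer flow $f$ of value $2L(k+2)$ with $f_e\geq2L$ on every edge.

Next to each edge $e$ of $H$, insert $f_e-d_e$ parallel paths of length $d_e$. Replace each of the two edges $(s,p)$, $(q,s')$ by $f_e$ parallel paths of length two. Call the resulting graph $G'$, and extend $v^0$ with increment one along the new edges. For unit conductances, the current through the bundle belonging to $e$ is $f_e$. Hence $v^0$ is harmonic except at $s$ and $s'$. Writing $dv_e=v_x-v_y$, its energy is
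\[
E_0:=\sum_{e\in E(G')}(dv_e^0)^2=2L^2(k+2).
\]
Let $G$ be $G'$ together with the edge $(s,s')$. It is simple and of polynomial size. It is planar, because the path $p,s,s',q$ can be drawn next to the edge $(p,q)$.

\textit{The labels.} Let $0<\varepsilon\leq1/2$. The edges of $G'$ receive positive labels, with $\rho_e=\varepsilon/d_e^2$ on $H$ and $\rho_e=\varepsilon^2$ elsewhere. Put $c_e=P_{\rho_e}(X-Y)$ and
\[
D_{\mathbf X}(v):=\sum_{e\in E(G')}c_e(dv_e)^2,\qquad C(\mathbf X):=\min\{D_{\mathbf X}(v):v_{s'}-v_s=L\}.
\]
If $v_{s'}-v_s=L$, then $\sum dv_e^0\,dv_e=E_0$ by harmonicity. The Cauchy-Schwarz inequality gives the classical bounds of Thomson and Dirichlet,
\[
E_0^2\Big/\sum_{e\in E(G')}\frac{(dv^0_e)^2}{c_e}\ \leq\ C(\mathbf X)\ \leq\ D_{\mathbf X}(v^0).
\]
We have $c_e=1+O(\varepsilon)$ and $1/c_e=2-c_e+O(\varepsilon^2)$ with absolute constants. So the two bounds differ by $O(\varepsilon^2E_0)$. Expanding $P_\rho$ in the upper bound, we find an absolute integer constant $K\geq1$ such that
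\[
\bigl|C(\mathbf X)-E_0+\varepsilon k-\varepsilon\mathcal E(\mathbf X)\bigr|\leq K\varepsilon^2E_0.
\]
Choose $\varepsilon=\Delta^2/(4KE_0)$. Then the right hand side equals $\beta:=\varepsilon\Delta^2/4$. Define $B\geq2$ by $BL^2=E_0-\varepsilon k+2\beta$, and give $(s,s')$ the negative label with $\rho=(B-1)/(B+1)$. The maximum of its Poisson kernel is $B$. All $\rho_e$ are rational and can be computed in polynomial time.

\textit{The two cases.} Denote the form (\ref{eq:Q30}) by $Q_{\mathbf X}(v)$ and put $\gamma:=\beta/E_0$. Note that $BL^2+\beta\leq E_0$. If $H$ is not $3$-colorable, then $C(\mathbf X)\geq BL^2+\beta$ for all $\mathbf X$. Therefore,
\begin{equation}\label{eq:no}
Q_{\mathbf X}(v)\geq\Bigl(1-\frac{BL^2}{C(\mathbf X)}\Bigr)D_{\mathbf X}(v)\geq\gamma D_{\mathbf X}(v)\quad\text{for all }\mathbf X,v,
\end{equation}
and $S$ is concave, and strictly concave on $\sum X=0$. If $H$ is $3$-colorable, choose $\mathbf X$ with $\mathcal E(\mathbf X)=0$ and with equal values at $s$ and $s'$. A minimizer $v$ in the definition of $C(\mathbf X)$ satisfies
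\begin{equation}\label{eq:yes}
Q_{\mathbf X}(v)=C(\mathbf X)-BL^2\leq-\beta\leq-\gamma D_{\mathbf X}(v)<0,
\end{equation}
and $S$ is not concave.
\end{proof}

\subsection{(Q4) of type (III)}\label{sec:III}

We obtain this case from the previous one by a quantitative version of the limit $t\to0$.

\begin{proof}[Proof of Theorem~\ref{th:hard}\,(b)]
At the point whose variables are $tX/(2\pi)+\pi i/2$ with real $X$, Equations~(\ref{eq:hessian}) and~(\ref{eq:shift}) give
\begin{equation}\label{eq:III}
-\frac t{2\pi}D^2S(v)=\sum_{e=(x,y)}\bigl(\hat g_{\theta_e}(X-Y)(v_x-v_y)^2+\hat g_{\theta_e+\pi}(X+Y)(v_x+v_y)^2\bigr),
\end{equation}
where $\hat g_\theta(u):=\frac t{2\pi}g_\theta(\frac{tu}{2\pi})$. Let $0<\theta\leq\pi/2$ and $t\leq1$. For $\xi\geq2\pi$, we have
\[
\frac{\sinh((\pi-\theta)\xi)}{\sinh(\pi\xi)}=e^{-\theta\xi}+O(e^{-\pi\xi}),\qquad\frac{\sinh(\theta\xi)}{\sinh(\pi\xi)}=O(e^{-\pi\xi/2}).
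\]
So (\ref{eq:fourier}) shows, uniformly in $u$ and with absolute constants, that
\begin{equation}\label{eq:limit}
\hat g_\theta=P_\rho+O(\theta+t),\qquad\hat g_{\theta+\pi}=O(\theta+t),\qquad\rho=e^{-2\pi\theta/t}.
\end{equation}

The form $Q_{\mathbf X}$ of Section~\ref{sec:Q30} vanishes on constant vectors. To remove this degeneracy, attach a triangle $(s,z,z')$ with two new vertices to $G$, and put $\rho_e=1/2$ on its edges. Let $M$ be the number of vertices of the new planar graph. With $X_s$ the variable at $s$, define
\[
R_{\mathbf X}(v):=P_{\frac12}(X_s-Z)(v_s-v_z)^2+P_{\frac12}(X_s-Z')(v_s-v_{z'})^2+P_{\frac12}(Z+Z')(v_z+v_{z'})^2.
\]
All weights in $D_{\mathbf X}+R_{\mathbf X}$ are at least $1/3$. Since $2v_s=(v_s-v_z)+(v_s-v_{z'})+(v_z+v_{z'})$ and $G'$ is connected, each $v_x$ is a combination of at most $M$ of the linear forms that are squared in $D_{\mathbf X}+R_{\mathbf X}$, with coefficients of modulus at most one. Hence $|v|^2\leq3M^2(D_{\mathbf X}+R_{\mathbf X})(v)$.

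Put $\gamma':=\gamma/(3M^2)$. If $H$ is not $3$-colorable, then $(Q_{\mathbf X}+R_{\mathbf X})(v)\geq\gamma'|v|^2$ for all $\mathbf X,v$ by (\ref{eq:no}). Otherwise, take $\mathbf X,v$ from (\ref{eq:yes}), normalize $v_s=0$, and set $v_z=v_{z'}=0$. Then $(Q_{\mathbf X}+R_{\mathbf X})(v)\leq-\gamma'|v|^2<0$.

Now choose $\theta_e=\frac t{2\pi}\log(1/\rho_e)$, change the sign on $(s,s')$, and add $\pi$ on $(z,z')$. By (\ref{eq:shift}) and (\ref{eq:limit}), the form (\ref{eq:III}) differs from $Q_{\mathbf X}+R_{\mathbf X}$ by
\[
O\bigl(Mt\max_e\log(1/\rho_e)\bigr)|v|^2.
\]
The numbers $M$, $1/\gamma'$, $1/\rho_e$, and $1/(1-\rho_e)$ are bounded by a polynomial in $n$. So a polynomially bounded integer $1/t$ makes the error at most $\gamma'|v|^2/3$. Rounding the numbers $\theta_e/\pi$ to polynomially many binary digits, which takes polynomial time, keeps it at most $\gamma'|v|^2/2$. Thus $S$ is strictly concave if $H$ is not $3$-colorable, and it is not concave otherwise.
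\end{proof}

\section{Existence and uniqueness of solutions of Dirichlet boundary value problems}\label{sec:Dirichlet}

We consider the cases of Theorem~\ref{th:main} with $2\omega$-periodic kernels. These are $\Q4$ of types (I) and (II), and $\Q3_{\delta=1}$ with imaginary variables, where $\omega=\pi$.

\begin{definition}
Let $\emptyset\neq V_0\subseteq V$. Given real numbers $\Theta_x$ and real values of the variables outside $V_0$, a \textit{solution of the Dirichlet boundary value problem} is a critical point of (\ref{eq:action}) with respect to the variables of $V_0$.
\end{definition}

For $\Q4$ with a rectangular lattice and real variables, unique solvability was shown in \cite[Theorem~4]{BG} if all $\sin\theta_e$ have the same sign. To state the exact condition, let $\nu_x$ be the sum of the maxima and $\bar\mu_x$ the sum of the mean values of the kernels at $x$. Then $\mu_x<\bar\mu_x<\nu_x$. We also consider the open cube $\Omega:=(0,\omega)^{V_0}$. Different points of $\Omega$ have different field variables $\wp(X)$ or $\cos X$, respectively, so nonuniqueness in $\Omega$ is not caused by the parametrization.

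\begin{theorem}\label{th:Dirichlet}
The following are equivalent:
\begin{enumerate}
\item[(i)] each $x\in V_0$ satisfies $\mu_x\geq0$ or $\nu_x\leq0$;
\item[(ii)] for all data, there is exactly one solution in $\mR^{V_0}$;
\item[(iii)] for all data, there is at most one solution in $\Omega$.
\end{enumerate}
For an arbitrary labeling, there is a solution in $\Omega$ if $-\Theta_x$ lies strictly between $0$ and $2\omega\bar\mu_x$ for all $x\in V_0$. Under \textnormal{(i)}, this condition is also necessary.
\end{theorem}

\begin{proof}
The equations read $N_x=-\Theta_x$, where
\[
N_x:=\sum_{e=(x,y)}\bigl(F_e'(X-Y)+F_e'(X+Y)\bigr)=\sum_{e=(x,y)}\int_{Y-X}^{Y+X}g_e(u)\,du.
\]
Let $N^0$ be the linear map with components $N_x^0=2\bar\mu_xX$. By periodicity, $N_x-N_x^0$ is bounded, and it vanishes if $X\in\{0,\omega\}$.

Assume (i). Then all $\bar\mu_x\neq0$, and Brouwer's fixed point theorem, applied to the bounded map $\mathbf X\mapsto-(N^0)^{-1}(\Theta+N(\mathbf X)-N^0\mathbf X)$, gives a solution. To prove uniqueness, write points as $(\mathbf X_+,\mathbf X_-)$, where $\mathbf X_+$ collects the variables with $\mu_x\geq0$. By Theorem~\ref{th:main}, applied to $S$ and to $-S$, the functional is strictly concave in $\mathbf X_+$ and strictly convex in $\mathbf X_-$. Two critical points $\mathbf X,\mathbf X'$ therefore satisfy
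\[
S(\mathbf X_+,\mathbf X_-)\geq S(\mathbf X_+',\mathbf X_-)\geq S(\mathbf X_+',\mathbf X_-')\geq S(\mathbf X_+,\mathbf X_-')\geq S(\mathbf X_+,\mathbf X_-).
\]
One of the inequalities is strict unless $\mathbf X=\mathbf X'$. This proves (ii), which implies (iii).

For the remaining statements, we use the Brouwer degree, see \cite{L78}. Let $p\in\mR^{V_0}$ satisfy
\begin{equation}\label{eq:generic}
p_y\notin\{0,2\omega\bar\mu_y\}\quad\text{for all }y\in V_0.
\end{equation}
The linear homotopy between $N$ and $N^0$ avoids $p$ on $\partial\Omega$, so
\begin{equation}\label{eq:degree}
\deg(N,\Omega,p)=\deg(N^0,\Omega,p).
\end{equation}
If each $p_y$ lies strictly between $0$ and $2\omega\bar\mu_y$, this degree is $\pm1$, and $p\in N(\Omega)$. Under (i), $N_x$ is strictly monotone in $X$, so no other values are attained on $\Omega$.

Finally, suppose that (iii) holds and that $\mu_x<0<\nu_x$ for some $x\in V_0$. Replacing $S$ by $-S$ if necessary, we may assume $\bar\mu_x\geq0$. Choose all variables except $X$ in $(0,\omega)$ such that $\sum_{e=(x,y)}g_e(Y)<0$. This also fixes the boundary values. For small $X>0$, we get a point of $\Omega$ with $N_x<0$. By (iii), $N$ is injective on $\Omega$, so $N(\Omega)$ is open by invariance of domain. Thus there is $p\in N(\Omega)$ with $p_x<0$ that satisfies (\ref{eq:generic}). An injective continuous map has degree $\pm1$ at a point of its image. But the right hand side of (\ref{eq:degree}) vanishes, since $N_x^0\geq0$ on $\Omega$. This contradiction proves (i).
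\end{proof}

\begin{remark}
If (i) fails, then for suitable data $S$ has two critical points in $\Omega$. So no change of coordinates can make it strictly concave or strictly convex there.
\end{remark}

\section{Integrable cases}\label{sec:integrable}

A labeling is \textit{integrable} if $\theta=\alpha-\beta$ is induced by labels $\alpha,\beta$ on the edges of the quad-graph that agree on opposite sides of each face. Let $V_0$ consist of inner white vertices. We first consider $\Q4$ with a rectangular lattice, real variables, and the standard normalization. Labels are then taken modulo $2\pi$, and we represent them in $(0,2\pi)\setminus\{\pi\}$. For an integrable labeling, their sum at an inner vertex is a multiple of $2\pi$. So
\[
w_x:=\frac1\pi\sum_{e\ni x}(\pi-\theta_e)
\]
is an integer for all $x\in V_0$.

\begin{proposition}\label{prop:integrable}
Let the labeling be integrable.
\begin{enumerate}
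\item[(a)] If $w_x\geq1$ for all $x\in V_0$, then $S$ is strictly concave in the variables of $V_0$ for all sufficiently small $t$. Otherwise, it is concave in these variables for no $t$.
\item[(b)] Let $w_x\neq0$ for all $x\in V_0$. For any real boundary values, the equations
\[
\prod_{e=(x,y)}\Phi(X,Y;\theta_e)=1,\qquad x\in V_0,
\]
have at least $\prod_{x\in V_0}(|w_x|-1)$ solutions in $(0,t/2)^{V_0}$. This is the exact number if condition \textnormal{(i)} of Theorem~\ref{th:Dirichlet} holds, and in particular for all sufficiently small $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eq:fourier}), $t\bar\mu_x=2\pi w_x$, and both $t\mu_x$ and $t\nu_x$ converge to $2\pi w_x$ as $t\to0$. Since $\mu_x<\bar\mu_x$, Theorem~\ref{th:main} gives (a). By (\ref{eq:Phi}), the equations in (b) mean that $N_x\in2\pi\mZ$. There are $|w_x|-1$ multiples of $2\pi$ strictly between $0$ and $2\pi w_x$. Now (b) follows from Theorem~\ref{th:Dirichlet}.
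\end{proof}

For example, take a rhombic embedding of a quad-graph without square faces, and label each edge by twice its direction angle. Up to a global sign, this induces $\theta_e=2\phi_e$, where $\phi_e$ is the angle of the rhombus at its white vertices. Then $w_x=\deg(x)-4$. For small $t$, the functional is thus strictly concave if all vertices of $V_0$ have degree at least five, and the Dirichlet boundary value problems are uniquely solvable if none has degree four. In contrast to \cite[Proposition~4]{BG}, neither the white nor the black graph has to be bipartite.

Imaginary variables were set aside in \cite[Sections~4 and~5]{BG}, because labels of one sign cannot sum to zero at a vertex. By Theorem~\ref{th:main}, they do allow integrable concave functionals. On $\mZ^2$, label the horizontal edges alternately by $0$ and $2ib$, column by column, and the vertical edges alternately by $ib$ and $3ib$, row by row. Up to a global sign, the four numbers $\theta'$ at every white vertex are $b,b,b,-3b$. For $\Q3_{\delta=1}$ and $b=\log3$, we obtain
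\[
\mu_x=3\tanh\frac b2-\coth\frac{3b}2=\frac32-\frac{14}{13}>0.
\]
So on every finite part of $\mZ^2$, this functional is strictly concave in the variables of the inner vertices.

\end{document}
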